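\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RR}{RR}

\begin{document}

\begin{center}
{\LARGE Orbifold Riemann--Roch for threefolds}\\
\vspace{0.15in}
{\LARGE by summing a geometric series}\\
\vspace{0.2in}
{\large Claude. Autonomous unpublished manuscript}
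\end{center}

\begin{abstract}
We give a short proof of the Buckley--Szendr\H{o}i Riemann--Roch formula for
quasi-smooth threefolds with curves of singularities and dissident points.
It uses Hilbert series and the ordinary Riemann--Roch theorem for smooth
curves and threefolds.
\end{abstract}

\section*{Introduction}

This paper gives a new proof of a theorem of Buckley and
Szendr\H{o}i~\cite[Theorem~2.1]{BS}. For a Weil divisor $D$ on a quasi-smooth
projective threefold $X$, whose singular curves are generically of type $A$,
their theorem is an explicit formula
\[
\chi(X,\cO_X(D))=\RR(D)+\sum_P c_P(D)+\sum_C s_C(D).
\]
Here $\RR(D)$ is the usual Riemann--Roch polynomial, and the corrections are
attached to the singular points $P$ and the singular curves $C$ of $X$.

The case of isolated singularities goes back to Fletcher~\cite{Fl} and
Reid~\cite{YPG}. Two approaches to the general case are in the literature.
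The proof in~\cite{BS} controls higher direct images on a resolution and
computes intersection numbers on chains of ruled surfaces. It then finds the
remaining local terms by constructing auxiliary threefolds and applying the
Atiyah--Segal--Singer theorem to them. Zhou~\cite{Zh} specializes instead the
general Riemann--Roch theorem for orbifolds and stacks of Kawasaki~\cite{Ka}
and To\"en~\cite{To}. The work then lies in that theorem, whose simplified
proof by Edidin~\cite{Ed} rests on equivariant Riemann--Roch and the
localization theorem in equivariant $K$-theory.

Our argument filters a graded module by the powers of one ideal. The
Hilbert--Serre theorem shows that each periodic part of its Hilbert function
can be summed over the filtration (Lemma~\ref{key}), and the resulting
geometric series are the terms of $c_P$ and $s_C$. What remains is a
polynomial, which can be read off from Cartier divisors. No fixed point
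theorem, equivariant Riemann--Roch theorem or stack is needed, nor any
description of exceptional divisors. Isolated and dissident points are
covered by the same computation.

Several of the ideas are borrowed. Separating the contributions of the roots
of unity is the organizing principle of~\cite{Ed} and, for Hilbert series,
of~\cite{BRZ}. Summing traces over the graded pieces at a fixed point to a
rational function is in the tradition of Molien's formula and of the local
invariants of Baum, Fulton and Quart~\cite[\S3]{BFQ}; Lemma~\ref{key} is a
version of this for graded modules. Lemma~\ref{curve} is the familiar
calculation with fractional divisors on a curve~\cite{De}. The proof expresses
the invariant $N_C$ of~\cite{BS} through the normal bundle of $C$, as was done
in~\cite[\S3.3]{Zh}; see also~\cite[Remark~2.8]{BS}.

\section{Definitions and notation}
\label{defs}

The ground field $\kk$ is algebraically closed of characteristic zero.
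Divisors are integral Weil divisors, and $E\cdot C=\deg E|_C$. As
in~\cite{BS}, $E\cdot c_2(X)$ means $f^*E\cdot c_2(Y)$ for a projective
resolution $f\colon Y\to X$ that is minimal over the compound Du Val locus.
We use only that $f$ is crepant outside finitely many points of $X$. Put
\[
\RR(E)=\chi(\cO_X)+\tfrac1{12}E(E-K_X)(2E-K_X)+\tfrac1{12}E\cdot c_2(X).
\]

\paragraph{Singularity types.}
Let $\mu_s$ act on $\Aff^3$ with weights $a_1,a_2,a_3$, freely in codimension
one. A function $\varphi$ has \emph{weight} $d$ if
$\varphi(\ep z)=\ep^d\varphi(z)$. A point $P$ of $(X,E)$ has \emph{type}
${}_n\bigl(\frac1s(a_1,a_2,a_3)\bigr)$ if, analytically at $P$, the variety
$X$ is $\Aff^3/\mu_s$ and $\cO_X(E)$ is the sheaf of functions of weight $-n$.
(This is the $n$th eigensheaf for $\varphi\mapsto\varphi\circ\ep^{-1}$. Thus
$\cO(1)$ on a weighted projective space has $n=s-1$, as in~\cite{BS,BRZ}.)
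By purity of the branch locus, the smooth cover of the germ $(X,P)$ is unique
up to the action of $\mu_s$. So the type is unique up to reordering the $a_i$
and applying an automorphism of $\mu_s$.

A singular curve $C$ has \emph{type} ${}_k\bigl(\frac1r(1,-1)\bigr)$ if its
general point has type ${}_k\bigl(\frac1r(1,-1,0)\bigr)$. For $P\in C$ with
group $\mu_s$, put $\tau_P=s/r$. The point $P$ is \emph{dissident} if
$\tau_P>1$, and the \emph{index} $\tau_C$ is the least common multiple of the
$\tau_P$.

\paragraph{The cone.}
We assume that $(X,D)$ is \emph{quasi-smooth and well formed} in the sense
of~\cite{BS}, with singular curves of the above types. This provides a
Cartier divisor $H$, with $A=D+H$ ample, such that the punctured cone
\[
U=\Spec R\setminus\{0\},\qquad R=\bigoplus_{d\ge0}H^0(X,\cO_X(dA)),
\]
is smooth and $\Gm$ acts on it freely in codimension one. Let
$x_1,\dots,x_e$ be homogeneous generators of $R$, of degrees $w_i>0$. The
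quotient map $\pi\colon U\to X$ is affine. We write $U_P$ and $U_C$ for the
reduced preimages of a point $P$ and a singular curve $C$.

Suppose that the orbit $U_P$ has stabilizer $\mu_s$. Some Laurent monomial
$y$ in the $x_i$ has degree $s$ and is a unit near $U_P$. The \emph{slice}
$V=\{y=1\}$ is smooth by Euler's identity and meets $U_P$ in one point. Over
a neighbourhood of $P$ we have $U=(\Gm\times V)/\mu_s$ and $X=V/\mu_s$, and
functions of degree $d$ on $U$ are the same as functions of weight $d$ on
$V$. If $z_1,z_2,z_3$ are local coordinates on $V$ of weights $a_1,a_2,a_3$,
then $P$ has type $\frac1s(a_1,a_2,a_3)$, and the fixed scheme of
$\ep\in\mu_s$ is cut out by the $z_i$ with $\ep^{a_i}\ne1$. Hence for
$\ep\neq1$ the fixed scheme $U^\ep$ is smooth, and is a disjoint union
\begin{equation}\label{fixed}
U^\ep=\coprod_{C:\ \ep\in\mu_r}U_C\ \sqcup
\coprod_{\substack{P:\ \ep\in\mu_s\\ \ep^{a_i}\ne1\ \forall i}}U_P .
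\end{equation}

\paragraph{Line bundles.}
All sheaves on $U$ are coherent and $\Gm$-equivariant. For such a sheaf,
$\pi_*\cF=\bigoplus_{d\in\ZZ}\cF_d$ with $\cF_d$ coherent on $X$. A line
bundle on $U$, $U_C$ or $U_P$ has \emph{weight} $w\in\ZZ/s$ at $P$ if it has
a homogeneous generator of degree $w$ near $U_P$. As $U$ is smooth, a divisor
$E$ on $X$ defines a line bundle
\[
\cL_E=\cO_U(\pi^{-1}E),\qquad (\cL_E)_d=\cO_X(E+dA).
\]
Its weight at $P$ is the number $n$ in the type of $(X,E)$. Contraction with
the Euler vector field gives $\omega_U\cong\cL_{K_X}$ over the smooth locus
of $X$, and therefore everywhere.

The surface $U_C$ is smooth, so the curve $C=U_C/\Gm$ is smooth. If $\cL$ is
a line bundle on $U_C$, then $\cL^{r\tau_C}$ has weight zero at every point,
so it is the pullback of a line bundle on $C$. Define $\deg\cL$ as the degree
of that bundle divided by $r\tau_C$. In particular
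$\deg\cL_E|_{U_C}=E\cdot C$.

The group $\mu_r$ acts on the conormal bundle of $U_C$ in $U$ with weights
$a,-a$, where $a$ is prime to $r$. For $r>2$, let $\cN_1,\cN_2$ be the
corresponding eigenbundles, numbered like the coordinates in $\frac1r(1,-1)$.
For $r=2$, let $\cN_1$ be any equivariant line subbundle (saturate a
homogeneous rational section), and let $\cN_2$ be the quotient. Put
$\nu_i=\deg\cN_i$. The curve $C$ has type ${}_k\bigl(\frac1r(1,-1)\bigr)$ for
$E$ when $\cL_E$ has weight $ka$ at its general point.

\section{The Riemann--Roch formula}

\subsection{The statement}

\begin{theorem}[Buckley--Szendr\H{o}i]\label{main}
Let $X$ be a normal projective threefold and $D$ a $\mathbb Q$-Cartier
divisor, with $(X,D)$ quasi-smooth and well formed. Suppose that its
singularities are curves $C$ of type ${}_k\bigl(\frac1r(1,-1)\bigr)$ and
index $\tau_C$, and isolated or dissident points $P$ of type
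${}_n\bigl(\frac1s(a_1,a_2,a_3)\bigr)$. Then for every integer $m$,
\[
\chi(X,\cO_X(mD))=\RR(mD)+\sum_Pc_P(mD)+\sum_Cs_C(mD),
\]
where
\begin{align*}
c_P(mD)&=\frac1s\sum_{\substack{\ep\in\mu_s\\ \ep^{a_i}\ne1\ \forall i}}
\frac{\ep^{-nm}-1}{(1-\ep^{-a_1})(1-\ep^{-a_2})(1-\ep^{-a_3})},\\[4pt]
s_C(mD)&=-\frac{\ol{mk}\,(r-\ol{mk})}{2r}\Bigl(mD-\frac{K_X}2\Bigr)\cdot C
+\frac{\ol{mk}\,(r-\ol{mk})(r-2\,\ol{mk})}{12r^2\tau_C}\,N_C .
\end{align*}
The bar is the least nonnegative residue modulo $r$, and $N_C$ is an integer
determined by a neighbourhood of $C$ in $X$.
\end{theorem}

\begin{remark}
We shall prove the theorem with
\begin{equation}\label{NC}
N_C=r\tau_C(\nu_2-\nu_1)\qquad\text{for }r>2.
\end{equation}
For $r=2$ the coefficient of $N_C$ vanishes, and we set $N_C=0$. Exchanging
the two transverse coordinates changes the signs of $k$ and $N_C$ and leaves
$s_C$ unchanged. For an arbitrary divisor $E$, we write $c_P(E)$ and $s_C(E)$
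for the same expressions, with $mD$, $mn$, $mk$ replaced by $E$ and its
types. They vanish when $E$ is Cartier.
\end{remark}

\subsection{Reduction to the fixed loci}

Fix $\ell>0$ with $\ell A$ Cartier; then $\mu_\ell$ contains all the
stabilizers. For a sheaf $\cF$ on $U$ we have
$\cF_{d+\ell}=\cF_d\otimes\cO_X(\ell A)$, so $\chi(X,\cF_d)$ is polynomial in
$d$ on each residue class modulo $\ell$. Hence there are unique polynomials
$p_\ep$ with
\[
\chi(X,\cF_d)=\sum_{\ep\in\mu_\ell}\ep^{-d}p_\ep(d)\qquad\text{for all }d\in\ZZ .
\]
Define $\chi_\ep(\cF)=p_\ep(0)$. This is additive in exact sequences, and
\begin{equation}\label{split}
\chi(X,\cO_X(E))=\chi_1(\cL_E)+\sum_{\ep\ne1}\chi_\ep(\cL_E).
\end{equation}
Adding $dA$ to $E$ shifts the grading by $d$, so
$\chi_1(\cL_{E+dA})=p_1(d)$ is a polynomial in $d$. We need nothing more
about the first term of~\eqref{split}. The others are found from the
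following lemma.

\begin{lemma}\label{key}
Let $\ep\ne1$, and let $\cN$ be the conormal bundle of $U^\ep$ in $U$. Then
\begin{equation}\label{series}
\sum_{j\ge0}\chi_\ep(\cL_E\otimes\Sym^j\cN)\,u^j
\end{equation}
is a rational function of $u$, regular at $u=1$, and its value there is
$\chi_\ep(\cL_E)$.
\end{lemma}

\begin{proof}
Suppose that $\cF$ comes from a finitely generated graded $R$-module $M$,
with Hilbert series $h_M(t)$. By Serre's theorems, $\dim M_d=\chi(X,\cF_d)$
for $d\gg0$. So up to a Laurent polynomial, $h_M(t)$ is the sum over
$\eta\in\mu_\ell$ of the series $\sum_{d\ge0}p_\eta(d)(t/\eta)^d$. This
series is a rational function that has no pole except at $\eta$, vanishes at
$\infty$, and equals $p_\eta(0)$ at $0$. By the residue theorem,
\begin{equation}\label{res}
\chi_\ep(\cF)=-\Res_{t=\ep}h_M(t)\,\frac{dt}t .
\end{equation}

Take $M=\bigoplus_{d\ge0}H^0(X,\cO_X(E+dA))$, whose sheaf is $\cL_E$. The
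ideal $I=(x_i:\ep^{w_i}\ne1)$ defines $U^\ep$. Since $U^\ep$ and $U$ are
smooth, the sheaf on $U$ defined by $M^{(j)}=I^jM/I^{j+1}M$ is
$\cL_E\otimes\Sym^j\cN$. The sum $\bigoplus_jM^{(j)}$ is a finitely generated
bigraded $\kk[x_1,\dots,x_e]$-module, where $x_i$ has bidegree $(w_i,1)$ if
$\ep^{w_i}\neq1$ and $(w_i,0)$ otherwise. The Hilbert--Serre theorem gives
\[
G(t,u):=\sum_{j\ge0}h_{M^{(j)}}(t)\,u^j
=\frac{q(t,u)}{\prod_{\ep^{w_i}=1}(1-t^{w_i})\ \prod_{\ep^{w_i}\ne1}(1-ut^{w_i})}
\]
with $q\in\ZZ[t^{\pm1},u]$. The filtration by the $I^jM$ is finite in each
degree, so $G(t,1)=h_M(t)$.

For both $u_0=0$ and $u_0=1$, the second product in the denominator is
nonzero at $(t,u)=(\ep,u_0)$. Thus $(t-\ep)^eG(t,u)/t$ expands as a power
series in $t-\ep$ and $u-u_0$. It follows that $-\Res_{t=\ep}G(t,u)\,dt/t$ is
a rational function of $u$, regular at $0$ and $1$, and that taking the
residue commutes with Taylor expansion in $u$ at either point.
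By~\eqref{res}, the expansion at $0$ is~\eqref{series} and the value at $1$
is $\chi_\ep(\cL_E)$.
\end{proof}

The series~\eqref{series} is a sum over the components listed
in~\eqref{fixed}. We shall see that each summand is itself rational and
regular at $u=1$. We call its value there the \emph{contribution} of that
component to $\chi_\ep(\cL_E)$.

\subsection{The contribution from a curve}

\begin{lemma}\label{curve}
Let $\cL$ be a line bundle on $U_C$, of weight $w$ at the general point of
$C$. For $\ep\in\mu_r$,
\[
\chi_\ep(\cL)=\frac{\ep^w}r\Bigl(\deg\cL-\frac12\deg\omega_{U_C}\Bigr).
\]
\end{lemma}

\begin{proof}
At $P\in C$, the slice meets $U_C$ in a smooth curve, on which the group
$\mu_s/\mu_r$ of order $\tau_P$ acts faithfully. If $z$ is a local coordinate
of pure weight on this curve, then $z^{\tau_P}$ is a local coordinate on $C$.
So a simple zero along $U_P$ counts $1/\tau_P$ towards the degree. The Euler
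field identifies $\omega_{U_C}$ with the bundle of $1$-forms vanishing on the
orbits, and the pullback map $\pi^*\omega_C\to\omega_{U_C}$ vanishes to order
$\tau_P-1$ along $U_P$. Hence, if $C$ has genus $g$,
\begin{equation}\label{hurwitz}
\deg\omega_{U_C}=2g-2+\sum_P\frac{\tau_P-1}{\tau_P}.
\end{equation}

The sheaf $\cL_d$ is zero unless $d\in w+r\ZZ$. In that case it is a line
bundle on $C$, generated at $P$ by $z^{i}\sigma$. Here $\sigma$ is a
homogeneous generator of $\cL$, and $i=i_P(d)$ is the unique element of
$\{0,\dots,\tau_P-1\}$ for which $z^i\sigma$ has weight $d$ modulo $s$.
So $\pi^*\cL_d\to\cL\otimes\cL_{dA}$ vanishes to order $i_P(d)$ along $U_P$,
and Riemann--Roch on $C$ gives
\[
\chi(C,\cL_d)=d\,A\cdot C+\deg\cL+1-g-\sum_P\frac{i_P(d)}{\tau_P}.
\]
As $d$ runs through $w+r\ZZ$, the number $i_P(d)$ cycles through all its
$\tau_P$ possible values, so its mean is $(\tau_P-1)/2$. The indicator
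function of $w+r\ZZ$ is $\frac1r\sum_{\eta\in\mu_r}\eta^{w-d}$.
Using~\eqref{hurwitz}, we obtain for all $d\in\ZZ$
\[
\chi(C,\cL_d)=\frac1r\sum_{\eta\in\mu_r}\eta^{w-d}
\Bigl(d\,A\cdot C+\deg\cL-\frac12\deg\omega_{U_C}\Bigr)+\varphi(d),
\]
where $\varphi$ is periodic, supported on $w+r\ZZ$, and of mean zero. The
coefficient of $\ep^{-d}$ in $\varphi$ is the mean of
$\ep^d\varphi(d)=\ep^w\varphi(d)$, which is zero.
\end{proof}

\begin{proposition}\label{curves}
Let $C$ have type ${}_k\bigl(\frac1r(1,-1)\bigr)$ for $E$. Let
$1\ne\ep\in\mu_r$ and put $\zeta=\ep^a$. The contribution of $U_C$ to
$\chi_\ep(\cL_E)$ is $\zeta^k\gamma_{C,\ep}(E)$, where
\[
\gamma_{C,\ep}(E)=\frac1{r(1-\zeta)(1-\zeta^{-1})}
\left(\Bigl(E-\frac{K_X}2\Bigr)\cdot C
+\frac{\nu_1-\nu_2}2\cdot\frac{1+\zeta}{1-\zeta}\right).
\]
The sum of these contributions over $\ep$ is
$s_C(E)+\sum_\ep\gamma_{C,\ep}(E)$.
\end{proposition}

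\begin{proof}
On $U_C$, the bundle $\Sym^j\cN$ has a filtration with quotients
$\cN_1^{b}\otimes\cN_2^{c}$, where $b+c=j$. By adjunction,
$\deg\omega_{U_C}=K_X\cdot C-\nu_1-\nu_2$. So by Lemma~\ref{curve}, the part
of~\eqref{series} coming from $U_C$ is
\[
\frac{\zeta^k}r\sum_{b,c\ge0}(u\zeta)^b(u\zeta^{-1})^c
\left(\Bigl(E-\frac{K_X}2\Bigr)\cdot C
+\Bigl(b+\frac12\Bigr)\nu_1+\Bigl(c+\frac12\Bigr)\nu_2\right).
\]
Sum this using $\sum_bx^b=\frac1{1-x}$ and
$\sum_b(b+\frac12)x^b=\frac{1+x}{2(1-x)^2}$, and set $u=1$. This gives the
first assertion.

By~\eqref{NC}, the second assertion follows from two identities for
$0\le k\le r$, in which $\zeta$ runs over $\mu_r\setminus\{1\}$:
\begin{align*}
\sum_\zeta\frac{\zeta^k-1}{(1-\zeta)(1-\zeta^{-1})}&=-\frac{k(r-k)}2,\\
\sum_\zeta\frac{\zeta^k-1}{(1-\zeta)(1-\zeta^{-1})}\cdot\frac{1+\zeta}{1-\zeta}
&=-\frac{k(r-k)(r-2k)}6 .
\end{align*}
All four sides vanish at $k=0$ and $k=r$, so it is enough to compare their
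central second differences at $0<k<r$. On the right these are $1$ and $r-2k$.
On the left they are $-\sum_\zeta\zeta^k=1$ and
\[
-\sum_\zeta\zeta^k\,\frac{1+\zeta}{1-\zeta}
=\sum_\zeta(1+\zeta)(1+\zeta+\dots+\zeta^{k-1})=(r-1)-(2k-1)=r-2k.
\]
The first equality holds because $\sum_\zeta\frac{1+\zeta}{1-\zeta}=0$, by
the symmetry $\zeta\mapsto\zeta^{-1}$.
\end{proof}

\subsection{The contribution from a point}

\begin{proposition}\label{points}
Let $P$ have type ${}_n\bigl(\frac1s(a_1,a_2,a_3)\bigr)$ for $E$. Let
$\ep\in\mu_s$ satisfy $\ep^{a_i}\ne1$ for all $i$. The contribution of $U_P$
to $\chi_\ep(\cL_E)$ is $\ep^n\gamma_{P,\ep}$, where
\[
\gamma_{P,\ep}=\frac1{s(1-\ep^{a_1})(1-\ep^{a_2})(1-\ep^{a_3})}.
\]
The sum of these contributions over $\ep$ is $c_P(E)+\sum_\ep\gamma_{P,\ep}$.
\end{proposition}

\begin{proof}
For a line bundle $\cL$ of weight $w$ on $U_P$, the number $\chi(X,\cL_d)$ is
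$1$ if $d\equiv w$ modulo $s$ and $0$ otherwise. Hence
$\chi_\ep(\cL)=\ep^w/s$. On $U_P$, the bundle $\cN$ is a sum of line bundles
of weights $a_1,a_2,a_3$. So the part of~\eqref{series} coming from $U_P$ is
\[
\frac{\ep^n}s\prod_{i=1}^3\sum_{b\ge0}(u\ep^{a_i})^b
=\frac{\ep^n}{s\prod_{i}(1-u\ep^{a_i})}.
\]
Setting $u=1$ gives the first assertion. For the second, replace $\ep$ by
$\ep^{-1}$ in the definition of $c_P(E)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a divisor $E$, put
\[
\Phi(E)=\chi(X,\cO_X(E))-\sum_Pc_P(E)-\sum_Cs_C(E).
\]
By~\eqref{fixed}, \eqref{split}, Lemma~\ref{key} and
Propositions~\ref{curves} and~\ref{points},
\[
\Phi(E)=\chi_1(\cL_E)+\sum_{P,\ep}\gamma_{P,\ep}+\sum_{C,\ep}\gamma_{C,\ep}(E).
\]
Take $E=mD+dA$ with $m$ fixed. Every term on the right is then a polynomial
in $d$, and so is $\RR(E)$.

If $\ell$ divides $m+d$, then $E=(m+d)A-mH$ is Cartier, so
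$\Phi(E)=\chi(X,\cO_X(E))$. Quotient singularities in characteristic zero are
rational~\cite[Proposition~5.15]{KM}, that is, $Rf_*\cO_Y=\cO_X$. The
projection formula and Riemann--Roch on the smooth threefold $Y$ now give
\[
\Phi(E)=\chi(\cO_X)+\tfrac1{12}f^*E\,(f^*E-K_Y)(2f^*E-K_Y)
+\tfrac1{12}f^*E\cdot c_2(Y).
\]
The components of $K_Y-f^*K_X$ are contracted to points, so $f^*E$ is trivial
on them. We may therefore replace $K_Y$ by $f^*K_X$, which gives
$\Phi(E)=\RR(E)$. The two polynomials in $d$ agree at infinitely many
integers, hence also at $d=0$. This is the required formula.

It remains to check the assertion about $N_C$ for $r>2$. By~\eqref{NC}, it is
the degree of the line bundle on $C$ to which
$(\cN_2\otimes\cN_1^{-1})^{r\tau_C}$ descends, so it is an integer. On each
slice $V$, the $\cN_i$ are the eigenbundles of the conormal bundle of the
curve over $C$. By Section~\ref{defs}, the germ of $V\to X$ is determined by
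$X$ up to the action of $\mu_s$, and this action does not affect invariant
sections. So the line bundle on $C$ depends only on a neighbourhood of $C$
in $X$.
\end{proof}

\section{A Calabi--Yau threefold}

Formula~\eqref{NC} computes $N_C$ from equations for $X$. We use it to
compare our normalization with that of~\cite{BS}.

\begin{example}
The Pfaffian Calabi--Yau threefold $X\subset\PP(1^3,3^2,5,9)$
of~\cite[Example~3.4]{BS}, with $\cO_X(D)=\cO_X(1)$, is singular along
$C=\PP(3,9)$. Here $r=3$, $\tau_C=3$ and $D\cdot C=\frac19$. We may take
$A=D$. The bundle $\cL_D$ has weight $-1$, so $k=1$ corresponds to $a=2$.
Thus $\cN_1=\cO(-5)$, generated by the variable of degree $5$. The bundle
$\cN_2$ is generated by the three variables of degree $1$, subject to the
linear parts of the two Pfaffians of degree $10$:
\[
0\to\cO(-10)^{\oplus2}\to\cO(-1)^{\oplus3}\to\cN_2\to0 .
\]
Hence $\nu_1=-\frac59$, $\nu_2=\frac{17}9$ and $N_C=9(\nu_2-\nu_1)=22$. This
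is the value from which the Hilbert series of $X$ is obtained in~\cite{BS}.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{BFQ} P.~Baum, W.~Fulton and G.~Quart,
\emph{Lefschetz--Riemann--Roch for singular varieties},
Acta Math. \textbf{143} (1979) 193--211.

\bibitem{BRZ} A.~Buckley, M.~Reid and S.~Zhou,
\emph{Ice cream and orbifold Riemann--Roch},
Izv. Math. \textbf{77} (2013) 461--486; arXiv:1208.0457.

\bibitem{BS} A.~Buckley and B.~Szendr\H{o}i,
\emph{Orbifold Riemann--Roch for threefolds with an application to
Calabi--Yau geometry}, J. Algebraic Geom. \textbf{14} (2005) 601--622;
arXiv:math/0309033.

\bibitem{De} M.~Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction
\`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, Paris,
1988, 35--68.

\bibitem{Ed} D.~Edidin, \emph{Riemann--Roch for Deligne--Mumford stacks},
arXiv:1205.4742.

\bibitem{Fl} A.~R.~Fletcher, \emph{Contributions to Riemann--Roch on
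projective $3$-folds with only canonical singularities and applications},
Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987) 221--231.

\bibitem{Ka} T.~Kawasaki, \emph{The Riemann--Roch theorem for complex
$V$-manifolds}, Osaka J. Math. \textbf{16} (1979) 151--159.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{YPG} M.~Reid, \emph{Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987) 345--414.

\bibitem{To} B.~To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs
de Deligne--Mumford}, $K$-Theory \textbf{18} (1999) 33--76.

\bibitem{Zh} S.~Zhou, \emph{Explicit orbifold Riemann--Roch for quasismooth
varieties}, arXiv:1407.5843.

\end{thebibliography}

\end{document}
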